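\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Weak-2-local derivations on $B(H)$]{An elementary proof of the Cabello--Peralta theorem for weak-2-local derivations on $B(H)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{derivation; 2-local derivation; weak-2-local derivation; finite-rank operator; trace}
\subjclass[2020]{47B47, 46L57, 47B49, 46L05}

\begin{abstract}
We give a short proof that weak-2-local derivations on $B(H)$ and on $K(H)$ are linear derivations, for an arbitrary complex Hilbert space $H$. The same argument covers atomic von Neumann algebras and compact C$^*$-algebras. It uses only the trace and the spectral theorem for finite-rank operators, and it quotes no theorem on derivations.
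\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a C$^*$-algebra. A \emph{derivation} on $A$ is a linear map $D:A\to A$ with $D(ab)=D(a)b+aD(b)$ for all $a,b\in A$. A mapping $\Delta:A\to A$, assumed neither linear nor continuous, is a \emph{weak-2-local derivation} if, given $a,b\in A$ and $\phi\in A^*$, one can find a derivation $D=D_{a,b,\phi}$ on $A$ such that
$$\phi\Delta(a)=\phi D(a)\quad\hbox{and}\quad \phi\Delta(b)=\phi D(b).$$
When $D$ can be chosen independently of $\phi$, the mapping is a \emph{2-local derivation}.\smallskip

The latter notion is due to P. \v{S}emrl \cite{Se}, who showed that 2-local derivations on $B(H)$ are derivations when $H$ is separable and infinite dimensional. Sh. Ayupov and K. Kudaybergenov extended this to all Hilbert spaces \cite{AK12}, and then to all von Neumann algebras \cite{AK15}. For the weak notion, M. Niazi and A.M. Peralta settled the finite dimensional case \cite[Corollary 2.13]{NP}. Building on it, J.C. Cabello and A.M. Peralta obtained the result which concerns us here.

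\begin{theorem}\label{t CP}{\rm\cite[Theorems 3.1 and 3.2, Corollaries 3.5 and 3.6]{CP}}
Let $A$ be $B(H)$ or $K(H)$ for a complex Hilbert space $H$ or, more generally, an atomic von Neumann algebra or a compact C$^*$-algebra. Then all weak-2-local derivations on $A$ are linear derivations.
\end{theorem}

Their proof implements the finite dimensional compressions of the mapping by commutators, bounds these uniformly, and passes to a weak$^*$ limit. The conclusion was later established for finite von Neumann algebras by Yang and Fang \cite{YF}, and for semifinite ones by Yang and Hou \cite{YH} (we know these two papers only through the account in \cite{TX}). Recently Y. Tian and J. Xu proved it for every C$^*$-algebra \cite[Theorem 3.3]{TX}.\smallskip

The argument of Tian and Xu gives the simplest earlier proof of Theorem \ref{t CP} known to us. For $B(H)$ its appeal to Kadison's transitivity theorem can be dropped, and three stages remain. First, the compressions of $\Delta$ are shown to be weak-2-local derivations on matrix algebras. Next, the innerness of derivations on matrices and the polarization of a quadratic and of a cubic trace identity show that these compressions are Jordan derivations, and Herstein's theorem \cite{He} turns them into derivations. Finally, linearity and the Leibniz rule are carried back to $\Delta$ through two nested spaces of test vectors.\smallskip

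The proof below keeps the quadratic identity and a one-line observation on zero products. It needs no reduction to matrix algebras, no innerness theorem, no cubic identity and no theorem on Jordan or local derivations, and it involves no estimates or limits. In Section 2 we show that
$$\tr(\Delta(a)t)=-\tr(a\Delta(t))$$
for every $a$ and every finite-rank $t$ in the algebra, which makes $\Delta$ linear. In Section 3 we study the defect $\delta(a,b)=\Delta(ab)-\Delta(a)b-a\Delta(b)$. It vanishes on pairs of projections by a symmetry argument, and the formula above spreads this to all pairs.\smallskip

The ingredients have precedents, and our contribution is the short route through them. For 2-local derivations the trace formula appears in the work of Ayupov and F. Arzikulov \cite{AA}. The polarization in Lemma \ref{l basic}$(b)$ is the one used for matrices in \cite[(3.3)]{TX}, where trace duality is credited to \cite{YF}. Lemma \ref{l basic}$(a)$ is a variant of \cite[Lemma 3.2]{NP}. The idea of recovering the Leibniz rule from zero products and idempotents comes from M. Bre\v{s}ar's treatment of linear local derivations \cite{Br}. All that we need is proved below.

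\section{Linearity of weak-2-local derivations}

Let $A\subseteq B(H)$ be a C$^*$-algebra, and let $A_0$ be the self-adjoint ideal formed by the finite-rank operators in $A$. We say that $A$ \emph{has enough finite-rank operators} if the ranges of the elements of $A_0$ span a dense subspace of $H$. We write $1$ for the identity on $H$, $p^\perp=1-p$ for a projection $p$, and $\tr$ for the usual trace, which will be applied to finite-rank operators only.\smallskip

Throughout this section $A$ contains $1$ and has enough finite-rank operators, and $\Delta$ is a weak-2-local derivation on $A$.\smallskip

If $h=h^*\in A_0$, the spectral projections of $h$ for its nonzero eigenvalues are polynomials in $h$, so they lie in $A_0$. Hence $A_0$ is spanned by its projections. Moreover, each $t\in A_0$ satisfies $t=ptp$ for a projection $p\in A_0$, namely the range projection of $t^*t+tt^*$. We also have, for $x\in A$,
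\begin{equation}\label{eq sep}
\tr(xt)=0\ \hbox{ for all } t\in A_0\quad\Longrightarrow\quad x=0.
\end{equation}
Indeed, the choice $t=ss^*x^*$ gives $xs=0$ for every $s\in A_0$.\smallskip

Two consequences of the definition of $\Delta$ are immediate: $\Delta(0)=\Delta(1)=0$ and, for $a,b\in A$ and $\phi\in A^*$,
\begin{equation}\label{eq transfer}
\phi D(a-b)=0\ \hbox{ for all derivations } D\quad\Longrightarrow\quad \phi\Delta(a)=\phi\Delta(b).
\end{equation}

\begin{lemma}\label{l basic} The mapping $\Delta$ has the following properties.
\begin{enumerate}[$(a)$]
\item If $a,b,u,v\in A$ and $u(a-b)=0=(a-b)v$, then $u\Delta(a)v=u\Delta(b)v$. In particular, $ua=0=av$ implies $u\Delta(a)v=0$.
\item $\tr(\Delta(s)t)=-\tr(s\Delta(t))$ for all $s,t\in A_0$.
\end{enumerate}
\end{lemma}

\begin{proof} Let $D$ be any derivation on $A$.\smallskip

$(a)$ For $c=a-b$ we have $uD(c)v=uD(cv)-ucD(v)=0$. Now apply \eqref{eq transfer} to the functionals $x\mapsto\langle uxv\xi,\eta\rangle$, where $\xi,\eta\in H$.\smallskip

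$(b)$ If $p\in A_0$ is a projection, the equality $D(p)=D(p)p+pD(p)$ shows that $D(p)$ has finite rank, that $pD(p)p=0$, and that $\tr D(p)=2\tr(pD(p)p)=0$. By linearity $\tr\circ D$ vanishes on $A_0$, so $2\tr(D(c)c)=\tr D(c^2)=0$ for every $c\in A_0$. Taking $c=s-t$ and $\phi(x)=\tr(xc)$ in \eqref{eq transfer}, we get
$$\tr\big((\Delta(s)-\Delta(t))(s-t)\big)=0\qquad(s,t\in A_0).$$
The cases $t=0$ and $s=0$ give $\tr(\Delta(s)s)=\tr(\Delta(t)t)=0$, and the two remaining terms give $(b)$.
\end{proof}

One of the two operators in $(b)$ can in fact be arbitrary.

\begin{proposition}\label{p duality} We have $\Delta(A_0)\subseteq A_0$ and
\begin{equation}\label{eq duality}
\tr(\Delta(a)t)=-\tr(a\Delta(t))\qquad(a\in A,\ t\in A_0).
\end{equation}
Consequently, $\Delta$ is linear.
\end{proposition}

\begin{proof} Choose a projection $p\in A_0$ with $t=ptp$, and put $s=a-p^\perp ap^\perp\in A_0$. Lemma \ref{l basic}$(a)$ yields
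$$p\Delta(a)p=p\Delta(s)p\quad\hbox{and}\quad p^\perp\Delta(t)p^\perp=0.$$
By the second equality, $\Delta(t)$ has finite rank and $\tr((a-s)\Delta(t))=0$. Together with the first equality and Lemma \ref{l basic}$(b)$, this gives
$$\tr(\Delta(a)t)=\tr(\Delta(s)t)=-\tr(s\Delta(t))=-\tr(a\Delta(t)).$$
The last expression is linear in $a$ for each $t\in A_0$, so $\Delta$ is linear by \eqref{eq sep}.
\end{proof}

\section{Weak-2-local derivations on $B(H)$ and $K(H)$}

It remains to prove the Leibniz rule.

\begin{theorem}\label{t main} Let $H$ be any complex Hilbert space, and let $A\subseteq B(H)$ be a C$^*$-algebra with enough finite-rank operators, for example $B(H)$ or $K(H)$. Then each weak-2-local derivation $\Delta$ on $A$ is a linear derivation.
\end{theorem}

\begin{proof} If $1\notin A$, every derivation on $A$ extends to a derivation on $A+\mathbb{C}1$ by $D(a+\lambda1)=D(a)$. Hence $\Delta(a+\lambda1)=\Delta(a)$ extends $\Delta$ to a weak-2-local derivation on $A+\mathbb{C}1$, and we may suppose that $1\in A$. By Proposition \ref{p duality}, the mapping
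$$\delta(a,b)=\Delta(ab)-\Delta(a)b-a\Delta(b)\qquad(a,b\in A)$$
is bilinear. Since $\Delta(1)=0$, it vanishes when $a=1$ or $b=1$.\smallskip

Let $p,q\in A$ be projections. By Lemma \ref{l basic}$(a)$,
$$p^\perp\delta(p,q)q^\perp=p^\perp\Delta(pq)q^\perp=0.$$
Replacing $p$ by $p^\perp$, or $q$ by $q^\perp$, only changes the sign of $\delta(p,q)$. Thus the other three corners $p\,\delta(p,q)q^\perp$, $p^\perp\delta(p,q)q$ and $p\,\delta(p,q)q$ vanish too, and $\delta(p,q)=0$. As $A_0$ is spanned by projections, $\delta=0$ on $A_0\times A_0$.\smallskip

For $a,b\in A$ and $t\in A_0$, formula \eqref{eq duality}, applied to the pairs $(ab,t)$ and $(a,bt)$, gives
$$\tr\big(\delta(a,b)t\big)=\tr\big(-ab\Delta(t)+a\Delta(bt)-a\Delta(b)t\big)=\tr\big(a\,\delta(b,t)\big).$$
The right-hand side is zero when $b\in A_0$, so $\delta=0$ on $A\times A_0$ by \eqref{eq sep}. But then the right-hand side is zero for every $b\in A$, and \eqref{eq sep} shows that $\delta=0$ on $A\times A$.
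\end{proof}

Direct sums need no further argument. Up to $^*$-isomorphism, an atomic von Neumann algebra is an $\ell_\infty$-sum of algebras $B(H_j)$, and a compact C$^*$-algebra is a $c_0$-sum of algebras $K(H_j)$ (see \cite{Al} for the latter). Either sum acts on $H=\bigoplus_j H_j$ and contains the projection onto each line in each $H_j$, so it has enough finite-rank operators. This gives the rest of Theorem \ref{t CP}.

\begin{corollary} If $A$ is an atomic von Neumann algebra or a compact C$^*$-algebra, then the weak-2-local derivations on $A$ are exactly the linear derivations.\hfill$\Box$
\end{corollary}

\begin{remark}{\rm The proof never uses that $A$ is norm closed, and it tests $\Delta$ only against functionals which are continuous in the weak operator topology. Theorem \ref{t main} therefore holds for every $^*$-subalgebra of $B(H)$ with enough finite-rank operators, such as a Schatten class, even if the weak-2-local condition is imposed for those functionals alone.}
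\end{remark}

\end{document}
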